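# Polylogarithmic description of the Beilinson elements in $K_4$ of a modular curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** To two points $a,b$ of $(\mathbb Z/N\mathbb Z)^2$, Brunault attached an explicit cocycle in the weight three polylogarithmic complex of the modular curve $Y(N)$. He conjectured that its class $\xi(a,b)\in K_4^{(3)}(Y(N))$ is $\pm N^2/3$ times the element $\mathrm{Eis}^{0,0,1}(a,b)$ that Beilinson obtains from two Eisenstein symbols. We prove this conjecture for all $N\ge3$ and all $a,b$ (Corollary 4.7). Earlier comparisons concerned regulator integrals only. The proof lifts the reciprocity law on an elliptic curve to motivic cochains. Its main identity holds for every elliptic curve with rational $N$-torsion over a field of characteristic zero.

## 1. Introduction

Beilinson's elements in $K_2$ of the modular curve $Y(N)$ are the symbols $\{g_a,g_b\}$ of Siegel units. This description gives access to the relations between them. For instance, $\{g_a,g_b\}+\{g_b,g_c\}+\{g_c,g_a\}=0$ when $a+b+c=0$ ([Br1], [G3], [BPPS], [SV], [X]).

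In $K_4^{(3)}(Y(N))=H^2_{\mathcal M}(Y(N),\mathbb Q(3))$ there are two constructions. The first is Beilinson's [B]. One multiplies two Eisenstein symbols on the universal elliptic curve and pushes the product down to $Y(N)$. In the notation of [W], this gives
$$\mathrm{Eis}^{0,0,1}(a,b)=\pi_*\big(\mathrm{Eis}^1(a)\cup\mathrm{Eis}^1(b)\big).$$
The regulators of these elements give the values at $s=3$ of $L$-functions of weight two modular forms.

The second construction is Brunault's [Br3]. He writes the three-term relation above as an explicit sum of Steinberg relations $\sum n_i\,u_i\wedge(1-u_i)$. Then $\sum n_i\{u_i\}_2\otimes(g_b/g_a)$ is a cocycle in Goncharov's complex, and de Jeu's map sends it to a class $\xi(a,b)$. These classes are the ones that arise in Mahler measure computations.

The two constructions lead to the following questions.

- $(Q_1)$ Are their regulators proportional?
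- $(Q_2)$ Are the classes themselves proportional?
- $(Q_3)$ Do the linear relations that are visible in one family hold in the other?

Brunault and Zudilin treat $(Q_1)$ in [BZ]. When the coordinates of $a$, $b$ and $a+b$ are non-zero, they show that the two regulator integrals along the imaginary axis are proportional, up to an explicit rational multiple of $\zeta(3)$. A regulator computation does not decide $(Q_2)$, because the regulator is not known to be injective on $K_4^{(3)}(Y(N))$.

Our main result (Corollary 4.7) is the equality
$$\xi(a,b)=\pm\frac{N^2}{3}\,\mathrm{Eis}^{0,0,1}(a,b)\qquad\text{in }K_4^{(3)}(Y(N)),$$
for every $N\geq 3$ and all $a,b$. This is Conjecture 1.3 of [Br3]. The sign is universal; de Jeu's map is itself defined only up to such a sign. Thus $(Q_2)$, and with it $(Q_3)$, has a positive answer.

The article is organized as follows.

In Section 2 we express the push-forward of a product of symbols on a curve by a cochain that trivializes the sum of the residues. The idea of refining Suslin's reciprocity law by such a homotopy is Goncharov's [G2]; see [R] and [Bo] for its realization in polylogarithmic complexes. We need a version compatible with cup products on the curve, and we construct it directly in motivic cohomology.

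In Section 3 we recall de Jeu's map and identify it with twice an explicit product of cochains. De Jeu gave a related formula modulo an indeterminacy [J3, Theorem 2.4].

In Section 4 we compute the product of two Eisenstein symbols (Theorem 4.4) and deduce the conjecture. The elliptic functions used there, and the dilogarithm attached to three torsion points, come from the treatment of $K_2$ in [G3] (see also [BPPS]). The cancellation in step c) of the proof is a shuffle relation of the kind that defines Goncharov's modular complex of rank three [G1].

The last section lists the resulting relations.

### Notations and conventions

We use Beilinson motives with their six operations [CD], in their symmetric monoidal $\infty$-categorical form. Motivic cohomology, absolute or relative, is identified with the Adams eigenspaces of rational $K$-theory, compatibly with products and localization. For a regular connected scheme $X$ and a $\mathbb Q$-vector space $V$, we write:

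| | |
|---|---|
| $H^i(X,n)$ | the group $H^i_{\mathcal M}(X,\mathbb Q(n))=K^{(n)}_{2n-i}(X)$, |
| $\mathcal R(X)$ | the commutative algebra $\bigoplus_n R\Gamma(X,\mathbb Q(n))$, graded by the weight $n$, |
| $V_X$ | the space $\mathcal O(X)^\times\otimes\mathbb Q$, written additively, |
| $\Lambda(V)$ | the exterior algebra, with $\Lambda^nV$ in degree $n$ and weight $n$, and zero differential, |
| $\mathrm{Av}_x$ | the average over $x$ in a finite group. |

Recall that $R\Gamma(X,\mathbb Q(0))=\mathbb Q$. In weight one, $H^1(X,1)=V_X$ and $H^2(X,1)=\mathrm{Pic}(X)_{\mathbb Q}$, and the other groups vanish.

In an equality, $\pm$ denotes a sign that depends only on conventions.

## 2. Reciprocity at the level of cochains

### 2.1 The group $B(S)$

Let $A$ be a weight-graded commutative algebra whose weight one part $A(1)$ has no cohomology in degrees $\le0$. Then $\tau_{\le1}A(1)=H^1(A(1))[-1]$. The universal property of a free commutative algebra gives a morphism
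$$\Lambda\big(H^1(A(1))\big)\longrightarrow A,\tag{1}$$
natural in $A$. For $A=\mathcal R(X)$ it sends $f_1\wedge\dots\wedge f_n$ to the symbol $\{f_1,\dots,f_n\}$.

In this section, $S$ is the spectrum of a field of characteristic zero, or the moduli space $M_{0,n}$ over $\mathbb Q$. In both cases $\mathrm{Pic}(S)=0$.

We represent $\mathcal R(S)$ by a commutative differential graded algebra $\mathcal N=\bigoplus_n\mathcal N(n)$, obtained from $\Lambda(V_S)$ by freely adjoining generators of positive weight. Thus $\Lambda(V_S)\subset\mathcal N$, we have $\mathcal N(0)=\mathbb Q$, and $V_S[-1]\to\mathcal N(1)$ is a quasi-isomorphism. Generators of any degree are allowed, so no vanishing conjecture is needed.

**Definition 2.1** – We put
$$B(S)=\{\lambda\in\mathcal N^1(2):d\lambda\in\Lambda^2V_S\}\big/d\mathcal N^0(2),\qquad \mathcal Q=\mathcal N^2(3)\big/d\mathcal N^1(3).$$

The group $B(S)$ is $H^1$ of the cone of (1) in weight two. It is therefore independent of $\mathcal N$ and contravariant in $S$. There is an exact sequence
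$$0\to H^1(S,2)\to B(S)\xrightarrow{\ d\ }\Lambda^2V_S\to H^2(S,2).$$
The space $\mathcal Q$ contains $H^2(S,3)$. Multiplication in $\mathcal N$ gives a map $B(S)\otimes V_S\to\mathcal Q$, written $\lambda\otimes v\mapsto\lambda\cdot v$.

**Lemma 2.2** – *The map $d$ is injective on $B(M_{0,n})$.*

*Proof* – The scheme $M_{0,n}$ is the complement of an arrangement of rational affine hyperplanes. Its motive is a sum of motives $\mathbb Q(j)[j]$ with $j\ge0$. Hence $H^1(M_{0,n},2)$ is a sum of groups $H^{1-j}(\mathbb Q,2-j)$. These vanish; for $j=0$ this is the finiteness of $K_3(\mathbb Q)$. ∎

Let $s$ be the coordinate on $M_{0,4}=\mathbb P^1\setminus\{0,1,\infty\}$. By the Steinberg relation and Lemma 2.2, there is a unique $L(s)\in B(M_{0,4})$ with $dL(s)=s\wedge(1-s)$.

**Definition 2.3** – If $u$ and $1-u$ are units on $S$, we denote by $L(u)\in B(S)$ the pull-back of $L(s)$ along $u\colon S\to M_{0,4}$.

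Lemma 2.2 gives $L(1/u)=-L(u)$.

### 2.2 Residues on a pointed curve

Let $\pi\colon C\to S$ be a smooth projective curve with geometrically connected fibres. Let $D$ be a finite non-empty set of disjoint sections, and let $j\colon U=C\setminus D\to C$ be the inclusion. Over $M_{0,n}$ we consider only the universal pointed curve.

For $x\in D$, choose an equation $t_x$ of $x$ in a neighbourhood of $x$. Each $f\in V_U$ has an order $\mathrm{ord}_x(f)\in\mathbb Q$ and a leading coefficient $s_x(f)\in V_S$ with respect to $t_x$. The residue at $x$ is
$$\partial_x(f_1\wedge\dots\wedge f_n)=\sum_i(-1)^{i-1}\,\mathrm{ord}_x(f_i)\ s_x(f_1)\wedge\dots\widehat{s_x(f_i)}\dots\wedge s_x(f_n).$$
It is independent of $t_x$ and right $\Lambda(V_S)$-linear. We denote by $\Lambda_{\rm nr}\subset\Lambda(V_U)$ the intersection of the kernels of the $\partial_x$. It is a subalgebra.

### 2.3 The map $h$

**Proposition 2.4** – *There are a morphism of algebras $\mathrm{cl}\colon\Lambda_{\rm nr}\to\bigoplus_nH^n(C,n)$, linear maps $h\colon\Lambda^nV_U\to\mathcal N^{n-2}(n-1)$ and a universal sign $\varepsilon$ with the following properties.*

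1. *The restriction of $\mathrm{cl}(\omega)$ to $U$ is the symbol of $\omega$.*
2. *We have $dh(\omega)=\sum_x\partial_x\omega$, and $h(\omega\wedge c)=h(\omega)\,c$ for $c\in\Lambda(V_S)$.*
3. *For $\omega\in\Lambda_{\rm nr}$, the class of $h(\omega)$ is $\varepsilon\,\pi_*\mathrm{cl}(\omega)$.*
4. *The elements of $h(\Lambda^2V_U)$ are coboundaries.*
5. *The induced map $\bar h\colon\Lambda^3V_U\to B(S)$ vanishes on $\Lambda^2V_U\wedge V_S$, is independent of all choices, and commutes with base change. If $\phi\colon(C',D')\to(C,D)$ is a finite $S$-morphism with $\phi^{-1}(D)=D'$ as sets, then $\bar h(\phi^*\omega)=\deg(\phi)\,\bar h(\omega)$.*

*Proof* –

a) For $x\in D$, consider the commutative $\mathcal R(S)$-algebra $A_x=\bigoplus_nR\Gamma(S,x^*j_*\mathbb Q(n))$. By localization, $\mathcal R(C)$ is the homotopy fibre product of the diagram of algebras
$$\mathcal R(U)\longrightarrow\prod_xA_x\longleftarrow\prod_x\mathcal R(S).\tag{2}$$
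Purity gives a triangle $\mathcal R(S)\to A_x\to\mathcal R(S)(-1)[-1]$. The weight one part of $A_x$ is therefore $V_x[-1]$, where $V_x=V_S\oplus\mathbb Q\,t_x$.

The algebra $A_x$ depends only on a neighbourhood of $x$, and a unit on such a neighbourhood maps to its value at $x$. So the map $V_U\to V_x$ is $f\mapsto\mathrm{ord}_x(f)\,t_x+s_x(f)$.

b) By the naturality of (1), the diagram of $\Lambda(V_S)$-algebras
$$\Lambda(V_U)\longrightarrow\prod_x\Lambda(V_x)\longleftarrow\prod_x\Lambda(V_S)\tag{3}$$
maps to (2). Let $\Omega$ be its homotopy fibre product. Since $\Lambda(V_x)=\Lambda(V_S)\oplus t_x\wedge\Lambda(V_S)$, the ordinary fibre product of (3) is $\Lambda_{\rm nr}$. We obtain morphisms of algebras
$$\Lambda_{\rm nr}\to\Omega\to\mathcal R(C).$$
Their composite defines $\mathrm{cl}$, and property 1 holds.

As a right $\Lambda(V_S)$-module, $\Omega$ is the homotopy fibre of $\Lambda(V_U)\to\bigoplus_x\Lambda(V_x)/\Lambda(V_S)$. Explicitly,
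$$\Omega=\Lambda(V_U)\oplus\bigoplus_xe_x\Lambda(V_S),\qquad d\omega=\sum_xe_x\,\partial_x\omega,\qquad de_x=0,$$
where $e_x$ has degree 2 and weight 1. The map $\Lambda_{\rm nr}\to\Omega$ is the inclusion into the first summand.

The triangle defined by $\mathcal R(C)\to\mathcal R(U)$ is the Gysin triangle. Hence $e_x$ maps to $\varepsilon[x]\in H^2(C,1)$, for a universal sign $\varepsilon$.

c) The composite of $\Omega\to\mathcal R(C)$ with $\pi_*$ is a morphism $\Omega\to\mathcal N(-1)[-2]$ in the derived category of $\Lambda(V_S)$-modules. The module $\Omega$ is an extension of free modules. This morphism is therefore represented by a $\Lambda(V_S)$-linear chain map $\tau$. As $\pi_*[x]=1$ and $\mathcal N(0)=\mathbb Q$, we have $\tau(e_x)=\varepsilon$.

Let $h$ be the restriction of $\varepsilon\tau$ to $\Lambda(V_U)$. Properties 2 and 3 follow.

If $\omega\in\Lambda^2V_U$, then $dh(\omega)$ is an element of $V_S$ that is exact in $\mathcal N(1)$, so it is zero. Since $H^0(S,1)=0$, the cocycle $h(\omega)$ is a coboundary. This proves 4. With 2, it also proves the vanishing statement in 5.

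d) Two representatives $\tau$ differ by a $\Lambda(V_S)$-linear homotopy. This homotopy sends $e_x$ into $\mathcal N^{-1}(0)=0$, so it vanishes on $d\Omega$. Thus $h(\omega)$ is well defined up to coboundaries.

The diagrams (2) and (3) are natural for base change and for $\phi$, and $\pi_*$ commutes with base change. Moreover $\pi'_*\phi^*=\deg(\phi)\,\pi_*$. Indeed, both sides come from morphisms of motives $\pi_*\mathbb Q\to\mathbb Q(-1)[-2]$ over $S$. By duality these morphisms form the line $H^0(C,0)$, and the two sides agree on $[x]$.

In each of the two compatibilities in 5, we are therefore comparing two representatives of one morphism with source $\Omega$. The homotopy argument above applies. ∎

## 3. De Jeu's map

In this section $k$ is a field of characteristic zero and $S=\operatorname{Spec}k$. By a *cocycle* we mean a 2-cocycle of Goncharov's weight three complex. It is an expression
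$$z=\sum_in_i\{u_i\}_2\otimes v_i\qquad(n_i\in\mathbb Q,\ u_i\in k\setminus\{0,1\},\ v_i\in V_k)$$
such that $\sum_in_i\,u_i\wedge(1-u_i)\wedge v_i=0$.

### 3.1 Definition by relative $K$-theory

We recall the construction of [J1] and [J2], following [J3, §§2 and 5] and [BJ, §2].

Put $X=\mathbb P^1\setminus\{1\}$ and $\square=\{0,\infty\}$. Then $H^i(X^r,\square^r;n)\simeq H^{i-r}(k,n)$, canonically up to sign. For a finite set $W\subset k\setminus\{0,1\}$, put $X_W=X\setminus W$. The localization spectral sequence for the lines $t_1=w$ and $t_2=w$ in $X^2$ has the row
$$H^3(X_W^2,\square^2;3)\to\bigoplus_{w\in W}H^2(X_W,\square;2)^{\oplus2}\to\bigoplus_{W\times W}V_k.\tag{4}$$
The middle cohomology of (4) maps to $H^4(X^2,\square^2;3)\simeq H^2(k,3)$. There is no indeterminacy, because $H^0(k,1)=0$.

For $u\in W$, the group $H^2(X_W,\square;2)$ contains a class $[u]_2$ whose only residue is $(1-u)^{-1}$ at $u$. It is pulled back from a universal class $[s]_2$ over $M_{0,4}$. Let $M_2$ be the span of the $[u]_2$ modulo the products $H^1(X_W,\square;1)\cup V_k$, in the limit over $W$.

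De Jeu takes the subcomplex of (4) defined by these classes and products. He passes to its alternating part for the exchange of $t_1$ and $t_2$, and divides by an acyclic subcomplex. The result is a complex
$$M_3\to M_2\otimes V_k\to V_k\otimes\Lambda^2V_k.\tag{5}$$
Every 2-cocycle of (5) has the form $\sum_w\kappa_w\otimes w$, where the $\kappa_w$ are the components on the lines $t_1=w$ of an alternating cocycle of (4). This defines its image in $H^2(k,3)$.

Dividing further by the relations $[u]_2+[1/u]_2=0$, and their weight three analogues, gives a complex ending in $\Lambda^3V_k$ with the same $H^2$. Goncharov's cocycles map to this quotient by $\{u\}_2\mapsto[u]_2$. We denote by $J(z)\in H^2(k,3)$ the resulting class of a cocycle $z$.

### 3.2 Comparison with the product in $\mathcal N$

**Proposition 3.1** – *For every cocycle $z=\sum_in_i\{u_i\}_2\otimes v_i$, we have*
$$J(z)=\pm2\sum_in_i\,L(u_i)\cdot v_i.$$

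*Proof* –

a) Put $K=\mathcal R(X_W,\square)[1]$. Localization gives a triangle of $\mathcal N$-modules
$$\mathcal N\to K\to\bigoplus_{w\in W}\mathcal N(-1).$$
Its connecting map is given by the classes of the points $w$ in $\mathrm{Pic}(X,\square)_{\mathbb Q}\simeq V_k$. The function $(t-w)/(t-1)$ takes the values $w$ and $1$ on $\square$. So the class of the point $w$ is the element $w\in V_k$, for a suitable universal choice of sign. Therefore
$$K=\mathcal N\oplus\bigoplus_w\ell_w\mathcal N,\qquad d\ell_w=w,$$
where $\ell_w$ has degree 0 and weight 1. This presentation is unique up to homotopy, since $H^0(k,1)=0$.

We regard the elements of $K$ as polynomials of degree $\le1$ in the $\ell_w$. The residue at $w$ is $\partial/\partial\ell_w$.

b) A class $\kappa\in H^2(X_W,\square;2)=H^1(K(2))$ has a representative
$$\lambda+\sum_w\ell_wc_w,\qquad c_w\in V_k,\qquad d\lambda=-\sum_ww\wedge c_w.$$
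Suppose two such representatives differ by $d(\mu+\sum\ell_w\nu_w)$. Then each $d\nu_w$ lies in $V_k$, so it is zero. Hence $\nu_w$ is exact, and the two values of $\lambda$ differ by a coboundary. We obtain a well-defined element $\lambda(\kappa)\in B(k)$.

A class in $H^1(X_W,\square;1)$ is represented by a rational combination of the $\ell_w$. So $\lambda$ vanishes on $H^1(X_W,\square;1)\cup V_k$, and it is defined on $M_2$.

The same construction applies over $M_{0,4}$ with $W=\{s\}$. There it gives $d\lambda([s]_2)=\pm s\wedge(1-s)$. By Lemma 2.2 and pull-back,
$$\lambda([u]_2)=\pm L(u).\tag{6}$$
In particular, $\lambda$ kills $[u]_2+[1/u]_2$.

c) The exterior product identifies $\mathcal R(X_W^2,\square^2)[2]$ with $K\otimes_{\mathcal N}K$, as one checks on the terms of the triangle in a). This module consists of the polynomials of degree $\le1$ in each of two families of variables $\ell'_w$ and $\ell''_w$. The localization spectral sequence is that of the tensor square of the resolution $[K\to\bigoplus_w\mathcal N(-1)]$ of $\mathcal N$.

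Because of the two shifts, the exchange of $t_1$ and $t_2$ acts as minus the exchange of $\ell'$ and $\ell''$. Alternating classes thus correspond to symmetric polynomials. An alternating cocycle of (4) is a family $(\kappa_w(\ell''),\kappa_w(\ell'))_w$, where
$$\kappa_w(\ell)=\lambda_w+\sum_{w'}\ell_{w'}c_{w,w'},\qquad c_{w,w'}=c_{w',w}.$$
This family consists of the partial derivatives of
$$y=\sum_w(\ell'_w+\ell''_w)\lambda_w+\sum_{w,w'}\ell'_w\ell''_{w'}c_{w,w'}.$$
Its image in $H^2(k,3)$ is therefore the class of $\pm dy$. Since $d\lambda_w=-\sum_{w'}w'\wedge c_{w,w'}$, the terms of $dy$ that contain $\ell'$ or $\ell''$ cancel. What remains is
$$dy=2\sum_ww\,\lambda_w=-2\sum_w\lambda(\kappa_w)\cdot w.$$

d) Lift the class of $z$ to a cocycle $\sum\kappa_w\otimes w$ of (5). It can be chosen to differ from $\sum n_i[u_i]_2\otimes v_i$ only by terms $([u]_2+[1/u]_2)\otimes v$. The result follows from c) and (6). ∎

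## 4. The product of two Eisenstein symbols

Let $\pi\colon E\to\operatorname{Spec}k$ be an elliptic curve over a field of characteristic zero. Let $N\ge3$, and assume that $G=E[N]$ is contained in $E(k)$. We apply Section 2 to $(E,G)$, with $U=E\setminus G$. Averages are over $G$ unless stated otherwise.

### 4.1 Definition

The divisor $(0)-\mathrm{Av}_x(x)$ is the divisor of an element $f_0\in V_U$. Put $f_a(z)=f_0(z-a)$ for $a\in G$. The sum $\sum_af_a$ is constant, and we normalize $f_0$ by
$$\sum_af_a=0.$$
This determines $f_0$, so $f_0$ is invariant under $z\mapsto-z$.

Choose a uniformizer at $0$, and translate it to the other points of $G$. Put $\gamma_x=s_x(f_0)\in V_k$. Since $-1$ is trivial in $V_k$, we have
$$s_x(f_a)=\gamma_{x-a},\qquad\gamma_{-x}=\gamma_x,\qquad\sum_x\gamma_x=0.$$
For $a,b\in G$, put
$$\eta_{a,b}=(f_a-f_b)\wedge\gamma_{a-b}+\mathrm{Av}_x\,f_x\wedge(\gamma_{x-a}-\gamma_{x-b}),\qquad\omega_{a,b}=f_a\wedge f_b-\eta_{a,b}.$$
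This is Bloch's correction of a symbol by constants.

**Lemma 4.1** – *The element $\omega_{a,b}$ lies in $\Lambda_{\rm nr}$, and its class in $H^2(E,2)$ depends only on $b-a$. Denote this class by $\alpha(b-a)$. Then $\alpha(-a)=-\alpha(a)$, and*
$$\alpha(a)|_U=\mathrm{Av}_x\{f_x,f_{x+a}\}.$$

*Proof* – The residue of $f_a\wedge f_b$ at $x$ is
$$r_x=(\delta_{x,a}-\delta_{x,b})\gamma_{a-b}+N^{-2}(\gamma_{x-a}-\gamma_{x-b}).$$
We have $\sum_xr_x=0$ and $\eta_{a,b}=\sum_xf_x\wedge r_x$. Hence $\partial_x\eta_{a,b}=r_x$, and $\omega_{a,b}\in\Lambda_{\rm nr}$.

The graph of translation by $x\in G$ is a fibre of the difference map $E\times E\to E$. Since $N(x)\sim N(0)$, it is rationally equivalent to the diagonal, up to torsion. Such translations therefore act trivially on $H^2(E,2)$, and $\mathrm{cl}(\omega_{a,b})$ depends only on $b-a$.

Oddness follows from $\omega_{b,a}=-\omega_{a,b}$. The last formula follows from $\mathrm{Av}_x\,\eta_{x,x+a}=0$. ∎

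The class $\alpha(a)$ is a symbol averaged over translations, and it is odd under $z\mapsto -z$. It is thus Beilinson's Eisenstein symbol on $E$ attached to $a$ [B], up to a normalizing factor computed in Lemma 4.6.

**Definition 4.2** – We put $P(a,b)=\pi_*\big(\alpha(a)\cup\alpha(b)\big)\in H^2(k,3)$.

The function $P$ is symmetric, and odd in each variable.

### 4.2 The dilogarithm of three torsion points

Define elements of $B(k)$ by
$$T(a,b,c)=\bar h(f_a\wedge f_b\wedge f_c),\qquad t(a,b)=T(0,a,a+b).$$

**Lemma 4.3** –

1. *The function $T$ is alternating. It is invariant under the maps $z\mapsto x+z$ and $z\mapsto x-z$, for $x\in G$.*
2. *We have $T(a,b,a+b-c)=-T(a,b,c)$. In particular, $\sum_{c\in G'}T(a,b,c)=0$ for every subgroup $G'$ containing $a$ and $b$.*
3. *We have $t(b,a)=-t(a,b)$ and $t(a,0)=0$. If $a+b+c=0$, then $t(a,b)=t(b,c)$.*

*Proof* – The maps in 1 are automorphisms of $(E,G)$ that permute the $f_a$. So 1 follows from property 5 of Proposition 2.4.

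The map $z\mapsto a+b-z$ exchanges $a$ and $b$, which gives 2. The same map gives $T(0,b,a+b)=T(a+b,a,0)$, so $t$ is antisymmetric. Finally, if $a+b+c=0$, then $T(0,a,a+b)=T(a,a+b,0)=T(0,b,b+c)$. ∎

### 4.3 Polylogarithmic description of the product

#### 4.3.1 The main identity

**Theorem 4.4** – *Let $a,b,c\in G$ with $a+b+c=0$. The following equalities hold in $H^2(k,3)$:*

1. $P(a,b)+P(b,c)+P(c,a)=0$;
2. $t(a,b)\cdot(\gamma_b-\gamma_a)=\tfrac32\,\varepsilon\,P(a,b)$.

*Proof* – We compute in $\mathcal Q$. Put $P'=-\varepsilon P$.

a) *Auxiliary averages.* Put
$$R(a,b;c)=\mathrm{Av}_x\,T(a,b,x)\cdot\gamma_{x-c}$$
for arbitrary $a,b,c\in G$. This is antisymmetric in $a,b$, and invariant under the maps of Lemma 4.3.1. Put
$$\rho(u,v)=R(0,u;u+v),\qquad\sigma(u,v)=\rho(u,v)+\rho(v,u).$$
Applying $z\mapsto u-z$ gives
$$R(0,u;-v)=-\rho(u,v).\tag{7}$$
If $u+v+w=0$, this says that $\rho(u,w)=-\rho(u,v)$. Hence
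$$\sigma(u,v)+\sigma(v,w)+\sigma(w,u)=0\qquad(u+v+w=0).\tag{8}$$

We also have $\sigma(-u,-v)=\sigma(u,v)$ and $\mathrm{Av}_v\,\sigma(u,v)=0$. For the latter, $\mathrm{Av}_v\,\rho(u,v)=0$ because $\sum\gamma_x=0$. Likewise $\mathrm{Av}_v\,\rho(v,u)=\mathrm{Av}_vR(-v,0;u)=0$ by Lemma 4.3.2.

b) *A relation for each quadrilateral.* For $p_1,\dots,p_4\in G$, property 2 of Proposition 2.4 gives
$$h(f_{p_1}\wedge f_{p_2}\wedge\eta_{p_3,p_4})=\big(T(p_1,p_2,p_3)-T(p_1,p_2,p_4)\big)\cdot\gamma_{p_3-p_4}+R(p_1,p_2;p_3)-R(p_1,p_2;p_4).$$
Call this element $\Theta_1$. Define $\Theta_i$ in the same way from $(p_i,p_{i+1},p_{i+2},p_{i+3})$, with indices modulo 4. Put $v_i=p_{i+1}-p_i$. By (7),
$$\Theta_i=\big(t(v_i,v_{i+1})-t(v_{i-1},v_i)\big)\cdot\gamma_{v_{i+2}}+\rho(v_i,v_{i+1})+\rho(v_i,v_{i-1}).$$

Now apply $h$ to $\omega_{p_1,p_2}\wedge\omega_{p_3,p_4}$. The product of the two terms $\eta$ contributes a coboundary, by properties 2 and 4. The multiplicativity of $\mathrm{cl}$ and property 3 then give
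$$P'(v_1,v_3)=\Theta_1+\Theta_3-h(f_{p_1}\wedge f_{p_2}\wedge f_{p_3}\wedge f_{p_4}).$$
In the same way,
$$P'(v_2,v_4)=\Theta_2+\Theta_4-h(f_{p_2}\wedge f_{p_3}\wedge f_{p_4}\wedge f_{p_1}).$$
A 4-cycle is an odd permutation, so the last terms cancel in the sum. Whenever $v_1+v_2+v_3+v_4=0$, we obtain
$$P'(v_1,v_3)+P'(v_2,v_4)=Z(v_1,v_2,v_3,v_4)+\sum_{i\bmod4}\sigma(v_i,v_{i+1}),\tag{9}$$
where
$$Z(v_1,v_2,v_3,v_4)=\sum_{i\bmod4}t(v_i,v_{i+1})\cdot(\gamma_{v_{i+2}}-\gamma_{v_{i+3}}).$$

c) *Reordering the sides.* Write $[ij;kl]=t(v_i,v_j)\cdot(\gamma_{v_k}-\gamma_{v_l})$. This is antisymmetric in $i,j$ and in $k,l$. We have
$$\begin{aligned}
Z(v_1,v_2,v_3,v_4)&=[12;34]+[23;41]+[34;12]+[41;23],\\
Z(v_2,v_3,v_1,v_4)&=[23;14]+[31;42]+[14;23]+[42;31],\\
Z(v_3,v_1,v_2,v_4)&=[31;24]+[12;43]+[24;31]+[43;12].
\end{aligned}$$
The twelve terms cancel in pairs.

Add the three corresponding instances of (9). Each pair of sides is opposite once and adjacent twice. The function $F=P'-2\sigma$ therefore satisfies
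$$\sum_{i<j}F(v_i,v_j)=0\qquad(v_1+v_2+v_3+v_4=0).\tag{10}$$

d) *The function $F$ is zero.* By a) and the oddness of $P$, the function $F$ is symmetric and has average zero in each variable. It also satisfies $F(-u,-v)=F(u,v)$. Hence $C(s)=\mathrm{Av}_xF(x,-s-x)$ is an even function.

In (10), take $(v_1,v_2,v_3,v_4)=(u,v,x,-u-v-x)$ and average over $x$. Four of the six terms vanish, leaving
$$F(u,v)=-C(u+v).$$
Substituting this in the definition of $C$ gives $C(s)=-C(-s)$. So $C=0$ and $F=0$, that is,
$$P'=2\sigma.\tag{11}$$
With (8), this proves assertion 1.

e) *A degenerate quadrilateral.* Let $a+b+c=0$, and apply (9) to $(a,c,b,0)$. By Lemma 4.3.3,
$$Z(a,c,b,0)=t(a,c)\cdot(\gamma_b-\gamma_0)+t(c,b)\cdot(\gamma_0-\gamma_a)=-t(a,b)\cdot(\gamma_b-\gamma_a).$$
Since $P(\,\cdot\,,0)=0$, the left side of (9) is $P'(a,b)$. By (11) and assertion 1, the terms $\sigma$ add up to
$$\tfrac12\big(P'(a,c)+P'(c,b)\big)=-\tfrac12P'(a,b).$$
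Thus $\tfrac32P'(a,b)=-t(a,b)\cdot(\gamma_b-\gamma_a)$, which is assertion 2. ∎

#### 4.3.2 Brunault's cocycles

Let $\wp\colon E\to\mathbb P^1$ be the quotient by $z\mapsto -z$. For $a,b,c,d\in G$ pairwise distinct up to sign, put
$$u(a,b,c,d)=\frac{\wp(c)-\wp(a)}{\wp(c)-\wp(b)}\Big/\frac{\wp(d)-\wp(a)}{\wp(d)-\wp(b)},\qquad\langle a,b,c,d\rangle=\{u(a,b,c,d)\}_2.$$
If two of the points agree up to sign, put $\langle a,b,c,d\rangle=0$.

Let $G'$ be a subgroup of $G$, and let $a,b,c\in G'$ with $a+b+c=0$. Brunault's triangulation [Br3, Theorem 3.3] is
$$\begin{aligned}\mathcal T_{G'}(a,b)={}&\mathrm{Av}_{x\in G'}\langle0,x,a-x,b+x\rangle\\&-\tfrac14\mathrm{Av}_{x,y\in G'}\big(\langle0,a,c+2x,y\rangle+\langle0,c,b+2x,y\rangle+\langle0,b,a+2x,y\rangle\big).\end{aligned}$$
He computes its image in $\Lambda^2V_k$. We carry out the same averaging in $B(k)$, which also controls the component in $H^1(k,2)$. Extend $L$ linearly by $\{u\}_2\mapsto L(u)$.

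**Proposition 4.5** – *We have $L(\mathcal T_{G'}(a,b))=-t(a,b)$ in $B(k)$.*

*Proof* –

a) For arbitrary points of $G$, put
$$\Phi(a,b,c)=\tfrac12\sum_{\epsilon_1,\epsilon_2,\epsilon_3\in\{1,-1\}}T(\epsilon_1a,\epsilon_2b,\epsilon_3c),$$
$$\Delta(a,b,c,d)=\Phi(a,b,c)-\Phi(a,b,d)+\Phi(a,c,d)-\Phi(b,c,d).$$
We claim that
$$L\langle a,b,c,d\rangle=-\Delta(a,b,c,d).\tag{12}$$
Both sides vanish if two points agree up to sign, so we assume that they do not.

The pointed curve $(\mathbb P^1,\wp(G))$ is a base change of the universal curve over $M_{0,n}$, where $n=|\wp(G)|$. On the universal curve, choose the coordinate $z$ in which the sections indexed by $a,b,c,d$ are $0,1,s,\infty$. Their cross-ratio is $u=s/(s-1)$.

The element $\omega=z\wedge(1-z)\wedge(z-s)$ has a non-zero residue only at $z=s$. That residue is $s\wedge(1-s)=-u\wedge(1-u)$. By Lemma 2.2, $\bar h(\omega)=-L(u)$ over $M_{0,n}$, and hence over $k$.

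Put $\psi_a=f_a+f_{-a}$. Modulo $\Lambda^2V_U\wedge V_k$, comparison of divisors gives
$$\wp^*\omega=(\psi_a-\psi_d)\wedge(\psi_b-\psi_d)\wedge(\psi_c-\psi_d).$$
By property 5 of Proposition 2.4, $2\bar h(\omega)=\bar h(\wp^*\omega)=2\Delta(a,b,c,d)$. This proves (12).

b) Now let $a+b+c=0$ in $G'$, and take all averages over $G'$. Put
$$M(a,c)=\mathrm{Av}_xT(0,a,c+2x).$$
This depends on $c$ only modulo $2G'$. Since $a-c\equiv b$ modulo $2G'$, Lemma 4.3.2 gives $M(a,c)=-M(a,b)$. The same holds after any permutation of $a,b,c$.

By Lemma 4.3.2, $\Phi$ has average zero in each variable. Also $\Phi(0,p,r)=2T(0,p,r)+2T(0,p,-r)$. Hence
$$\tfrac14\mathrm{Av}_{x,y}\Delta(0,a,c+2x,y)=\tfrac14\mathrm{Av}_x\Phi(0,a,c+2x)=M(a,c).\tag{13}$$

c) Consider $\Delta(0,x,a-x,b+x)$. Its first three terms are combinations of elements $T(0,p,r)$, where $p$ runs through $G'$ with $x$, and either $p+r$ or $p-r$ is constant.

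If $p+r$ is constant, exchanging $p$ and $r$ shows that the average is zero. If $p-r$ is constant, then $T(0,p,r)=T(-p,0,r-p)$, and the average is zero by Lemma 4.3.2.

For the fourth term, Lemma 4.3.1 gives
$$\Phi(x,a-x,b+x)=T(0,a-2x,b)+T(0,-a,b)+T(0,c,2x-a)+T(0,a,b+2x).$$
Its average is $-M(b,a)-t(a,b)+M(c,a)+M(a,b)$. Therefore
$$\mathrm{Av}_x\Delta(0,x,a-x,b+x)=t(a,b)+M(a,c)+M(c,b)+M(b,a).$$
Subtract the three instances of (13), and apply (12). ∎

#### 4.3.3 The universal elliptic curve

From now on, $k$ is the function field of $Y(N)$ over $\mathbb Q$, and $E$ is the generic fibre of the universal elliptic curve. So $G=(\mathbb Z/N\mathbb Z)^2$.

We embed $k$ in the field of meromorphic functions of $\tau$, so that $a=(a_1,a_2)$ becomes the point $(a_1\tau+a_2)/N$ of $\mathbb C/(\mathbb Z\tau+\mathbb Z)$. We take $0\le a_1<N$, and put $q=e^{2\pi i\tau}$, $w=e^{2\pi iz}$ and $\zeta=e^{2\pi i/N}$. Let $B_2,B_3$ be the Bernoulli polynomials. The Siegel units are $g_0=1$ and, for $a\ne0$,
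$$g_a=q^{B_2(a_1/N)/2}\prod_{n\ge0}(1-q^{n+a_1/N}\zeta^{a_2})\prod_{n\ge1}(1-q^{n-a_1/N}\zeta^{-a_2}).$$

The class $\mathrm{Eis}^1(a)$ is Beilinson's symbol, multiplied by a factor independent of $a$ so that its residues at the cusps are given by the horospherical map ([SS], [Br2, §5]). By [Br2, Proposition 5.4], this normalization gives
$$d\log\mathrm{Eis}^1(a)=\pm\Big(\frac{B_3(a_1/N)}N+o(1)\Big)\frac{dq}q\wedge\frac{dw}w\qquad(q\to0).\tag{14}$$

**Lemma 4.6** –

1. *If $a,b\neq0$, then $\gamma_b-\gamma_a$ is the class of $g_b/g_a$ in $V_k$.*
2. *We have $\alpha(a)=\pm\frac N3\,\mathrm{Eis}^1(a)$ in $H^2(E,2)$.*

*Proof* – Put
$$\vartheta(z)=q^{1/12}(w^{1/2}-w^{-1/2})\prod_{n\ge1}(1-q^nw)(1-q^nw^{-1}).$$
Then $\vartheta(z+1)=-\vartheta(z)$ and $\vartheta(z+m\tau)=(-1)^mq^{-m^2/2}w^{-m}\vartheta(z)$. The function $\Psi(z)=\vartheta(z)^{N^2}/\vartheta(Nz)$ is elliptic, with divisor $N^2(0)-\sum_x(x)$. Hence $f_0$ equals $\Psi^{1/N^2}$, up to a factor depending only on $\tau$.

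a) For $a\ne0$, the value $\vartheta(a)$ equals $q^{-a_1^2/2N^2}g_a$ up to a root of unity. So $\Psi$ has a simple pole at $a$, with leading coefficient $g_a^{N^2}/(N\vartheta'(0))$ up to a root of unity. The denominator is independent of $a$, which proves 1.

b) The form $d\log\alpha(a)=\mathrm{Av}_x\,d\log f_x\wedge d\log f_{x+a}$ is holomorphic along the fibres. It therefore equals $F(\tau)\,\frac{dq}q\wedge\frac{dw}w$ for some function $F$. A common factor in the $f_x$ does not change this average, so we may replace $f_0$ by $\Psi^{1/N^2}$.

Consider the continuous piecewise linear function
$$A(y)=\tfrac12B_2(\{y\})-\tfrac1{2N^2}B_2(\{Ny\})=\sum_{N\nmid n}\frac{e^{2\pi iny}}{4\pi^2n^2},$$
and put $A_x(y)=A(y-x_1/N)$. Let $q\to0$ with $|w|=|q|^y$, where $y\notin\frac1N\mathbb Z$. The product expansion shows that
$$d\log f_x\longrightarrow\big(A_x(y)-yA_x'(y)\big)\frac{dq}q+A_x'(y)\frac{dw}w.$$
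For every such $y$, the limit of $F$ is thus $\mathrm{Av}_x(A_xA'_{x+a}-A'_xA_{x+a})(y)$. Integrating over $y$ gives
$$\lim_{q\to0}F=2\int_0^1A(y)A'(y-a_1/N)\,dy=\frac{i}{4\pi^3}\sum_{n\ne0}\frac{\zeta^{-na_1}}{n^3}=\frac13B_3(a_1/N).$$
The terms with $N\mid n$ may be included in this sum, since they cancel in pairs. As $B_3(1/N)\ne0$, comparison with (14) proves 2. ∎

The restriction $H^2(Y(N),3)\to H^2(k,3)$ is injective. Indeed, its kernel is a quotient of a sum of groups $H^0(k',2)$ with $k'$ a number field, and these vanish by Borel's theorem.

For $a,b\in G'$, Brunault's class $\xi_{G'}(a,b)\in K_4^{(3)}(Y(N))$ is the class whose restriction to $k$ is
$$J\big(\mathcal T_{G'}(a,b)\otimes(g_b/g_a)\big).$$
The choice $G'=G$ gives $\xi(a,b)$. The choice $G'=\{0\}\times\mathbb Z/N\mathbb Z$ gives the pull-backs of his classes on $Y_1(N)$. We can now prove his conjecture.

**Corollary 4.7** – *For every $N\ge3$, every subgroup $G'\subset(\mathbb Z/N\mathbb Z)^2$ and all $a,b\in G'$, we have*
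$$\xi_{G'}(a,b)=\pm\frac{N^2}3\,\mathrm{Eis}^{0,0,1}(a,b)\qquad\text{in }K_4^{(3)}(Y(N)).$$

*Proof* – It suffices to compare the restrictions to $k$. By Propositions 3.1 and 4.5 and Lemma 4.6.1,
$$\xi_{G'}(a,b)=\pm2\,t(a,b)\cdot(\gamma_b-\gamma_a).$$
This also holds if $a$ or $b$ is zero, since then $t(a,b)=0$. By Theorem 4.4, the right side is $\pm3P(a,b)$. By Lemma 4.6.2, $P(a,b)=\frac{N^2}9\mathrm{Eis}^{0,0,1}(a,b)$. ∎

## 5. Relations in $K_4^{(3)}(Y(N))$

Oddness in each variable is visible on Beilinson's elements, and the three-term relation is visible on the products $t(a,b)\cdot(\gamma_b-\gamma_a)$. Both now hold in both families, which answers $(Q_3)$.

**Corollary 5.1** – *The class $\xi_{G'}(a,b)$ is independent of $G'$. If $\mathcal E$ denotes either $\xi$ or $\mathrm{Eis}^{0,0,1}$, then*
$$\mathcal E(a,b)=\mathcal E(b,a)=-\mathcal E(-a,b),$$
*and $\mathcal E(a,b)+\mathcal E(b,c)+\mathcal E(c,a)=0$ whenever $a+b+c=0$. In particular, $\mathcal E$ satisfies Manin's relations.*

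*Proof* – Both families are constant multiples of $P$. The function $P$ is symmetric and odd in each variable, and it satisfies Theorem 4.4.1. ∎

The proof of Theorem 4.4 also evaluates a family of cocycles with three parameters.

**Corollary 5.2** – *Let $v_1,\dots,v_4$ be non-zero elements of $G$ with sum zero, indexed modulo 4. Then*
$$z=\sum_{i}\mathcal T_G(v_i,v_{i+1})\otimes\frac{g_{v_{i+2}}}{g_{v_{i+3}}}$$
*is a cocycle, and*
$$J(z)=\pm\frac{N^2}9\Big(2\,\mathrm{Eis}^{0,0,1}(v_1,v_3)+2\,\mathrm{Eis}^{0,0,1}(v_2,v_4)-\sum_i\mathrm{Eis}^{0,0,1}(v_i,v_{i+1})\Big).$$

*Proof* – By Proposition 4.5 and Lemma 4.6.1, the image of $z$ in $\mathcal Q$ is $-Z(v_1,v_2,v_3,v_4)$. By (9) and (11),
$$Z(v_1,v_2,v_3,v_4)=P'(v_1,v_3)+P'(v_2,v_4)-\tfrac12\sum_iP'(v_i,v_{i+1}).$$
This element is closed. Since $\Lambda^3V_k\subset\mathcal N$, it follows that $z$ is a cocycle. Proposition 3.1 and Lemma 4.6.2 give the formula. ∎

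**Remark 5.3** – By Corollary 4.7, the span of the elements $\mathrm{Eis}^{0,0,1}(a,b)$ lies in the image of de Jeu's map, with explicit generators built from modular units. The proportionality holds in every realization, including the $\ell$-adic and syntomic ones. Our argument does not show that these elements span all of $K_4^{(3)}(Y(N))$.
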